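\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Spiked solutions: the sharp range of the coupling]{Spiked solutions of critical Schr\"odinger systems: the sharp range of the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
\[
-\Delta u_i=\mu_iu_i^3+\beta u_i\sum_{j\ne i}u_j^2+\lambda_iu_i,\qquad u_1,\dots,u_m\in H^1_0(\Omega),\quad\Omega\subset\R^4,
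\]
as $\lambda_1,\dots,\lambda_m\to0$. Pistoia and Tavares found solutions blowing up at distinct stable critical points of the Robin function when $\beta$ lies below a small positive constant or tends slowly to $-\infty$. We determine, up to equality cases, all the parameters for which such solutions exist: $\beta<\min\mu_i$ and, on the exponential scale, $|\beta|\delta_j^2<\lambda_i$ for $i\neq j$, where $\delta_j$ is the concentration rate of $u_j$. For $\beta<0$ we also treat arbitrary domains. Below the same threshold, all components of a least energy solution blow up at minimum points of the Robin function. Above it, all but one blow up at the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^4$ be a smooth bounded domain, $m\ge2$ and $\mu_1,\dots,\mu_m>0$. We are concerned with positive solutions of
\begin{equation}\label{sys}
-\Delta u_i=\mu_iu_i^3+\beta u_i\sum_{j\ne i}u_j^2+\lambda_iu_i,\qquad u_i\in H^1_0(\Omega),\quad i=1,\dots,m,
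\end{equation}
for small $\lambda_i>0$. The system governs standing waves of coupled Gross--Pitaevskii equations. Its components compete if $\beta<0$, as in mixtures of condensates, and cooperate if $\beta>0$, as in nonlinear optics. The cubic power is critical in dimension four.

For one equation, \eqref{sys} is the problem of Brezis and Nirenberg \cite{BN}. Han \cite{Han} and Rey \cite{Rey} related the blow-up of its solutions to the critical points of the Robin function, and Musso and Pistoia \cite{MP} constructed solutions with several peaks. In dimension four the concentration rate is exponentially small in $\lambda$; see \cite{FKK,PRV}.

For the system, least energy solutions were obtained by Chen and Zou \cite{CZ} when $m=2$, and by Clapp and Szulkin \cite{CS} for all $m$ and $\beta<0$; see also \cite{TY}. Chen and Lin \cite{CL} described their blow-up in the cooperative case. The work closest to ours is that of Pistoia and Tavares \cite{PT}. They construct solutions whose components concentrate at $m$ distinct stable critical points of the Robin function. The coupling is either fixed below a small constant $\bar\beta>0$, or tends to $-\infty$ slowly. Dovetta and Pistoia \cite{DP} extended this to synchronized groups of components, with restrictions of the same kind on the coupling between groups. Recently Guo and Zhang \cite{GZ} treated two equations in dimension $N\ge5$, with $\beta<0$ fixed and two distinct critical points.

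Three questions remain. How large can $\bar\beta$ be? How fast can $\beta$ diverge? What happens if the Robin function has fewer than $m$ critical points? We answer the first two, and the third in the competitive case.

\medbreak

We need some notation. Write the Dirichlet Green function as $G(x,y)=\Gamma(x-y)-H(x,y)$, where $\Gamma(x)=(4\pi^2|x|^2)^{-1}$. The Robin function is $\tau(x)=H(x,x)$, and we set
\[
d(x)=8\pi^2\tau(x),\qquad d_*=\min_\Omega d,\qquad\mu_*=\min_i\mu_i,\qquad\lambda_*=\max_i\lambda_i.
\]
The bubbles $U_{\delta,\xi}(x)=2\sqrt2\,\delta/(\delta^2+|x-\xi|^2)$ solve $-\Delta U=U^3$ in $\R^4$, and $PU_{\delta,\xi}$ is their projection onto $H^1_0(\Omega)$. The norm of $H^1_0(\Omega)$ is $\|\cdot\|$ and that of $L^p$ is $\|\cdot\|_p$. We always consider a \emph{sequence} of parameters $(\lambda_1,\dots,\lambda_m,\beta)$ with $\lambda_*\to0$. We omit its index $n$, and agree that $\ln0=-\infty$.

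\begin{definition}\label{def}
A sequence of positive solutions of \eqref{sys} is \emph{spiked} at the distinct points $\xi^0_1,\dots,\xi^0_m\in\Omega$ if, for every $i$,
\[
\sqrt{\mu_i}\,u_i=PU_{\delta_i,\xi_i}+\phi_i,\qquad\|\phi_i\|\to0,\qquad\xi_i\to\xi_i^0,\qquad\lambda_i|\ln\delta_i|\to d(\xi_i^0).
\]
\end{definition}

This is the behaviour considered in \cite{PT}. (The limit of $\lambda_i|\ln\delta_i|$ printed there has a different numerical factor; ours agrees with \cite{FKK}.) Our first result keeps the geometric assumptions of that paper.

\begin{theorem}\label{T1}
Let $\Lambda_1,\dots,\Lambda_m\Subset\Omega$ be open sets with disjoint closures and let $d_1,\dots,d_m>0$. Assume one of the following:
\begin{enumerate}
\item[(A)] for every $i$, $d_i=\min_{\overline\Lambda_i}d<\min_{\partial\Lambda_i}d$;
\item[(B)] for every $i$, $\nabla\tau\ne0$ on $\partial\Lambda_i$, $\deg(\nabla\tau,\Lambda_i,0)\neq0$, and $d=d_i$ at all critical points of $\tau$ in $\Lambda_i$.
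\end{enumerate}
Suppose that
\begin{equation}\label{cond}
\limsup\beta<\mu_*\qquad\text{and}\qquad\limsup\lambda_j\ln\frac{|\beta|}{\lambda_i}<2d_j\quad\text{for all }i\ne j.
\end{equation}
Then for large $n$ system \eqref{sys} has a positive solution with $\sqrt{\mu_i}\,u_i=PU_{\delta_i,\xi_i}+\phi_i$, where $\|\phi_i\|=o(\delta_i)$, $\lambda_i|\ln\delta_i|\to d_i$, and $\xi_i$ approaches the set $\{x\in\Lambda_i:\nabla\tau(x)=0,\ d(x)=d_i\}$.
\end{theorem}

Both inequalities in \eqref{cond} are optimal.

\begin{theorem}\label{T2}
Suppose that there is a sequence of solutions spiked at $\xi_1^0,\dots,\xi_m^0$. Then:
\begin{enumerate}
\item[(i)] $\limsup\beta\le\mu_*$. If $\lambda_1=\dots=\lambda_m$, then moreover $\beta\ne\mu_*$ for large $n$.
\item[(ii)] If $\limsup\beta<\mu_*$, then $\displaystyle\limsup\lambda_j\ln\frac{|\beta|}{\lambda_i}\le2d(\xi_j^0)$ for all $i\ne j$.
\end{enumerate}
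\end{theorem}

Thus, under (A) or (B), with $\beta$ fixed and equal $\lambda_i$, spiked solutions exist \emph{if and only if} $\beta<\mu_*$. If the $\lambda_i$ are comparable, $|\beta|$ may be as large as $\min_je^{(2d_j-\eps)/\lambda_j}$, and $2$ cannot be replaced by a larger number. In terms of $d_j=\lim\lambda_j|\ln\delta_j|$, the condition in \cite[Theorem 1.3]{PT} is $|\beta|=o(e^{d_j/(2\lambda_j)})$. The argument in \cite{DP} needs $|\beta|\delta_j\to0$, which corresponds to $e^{d_j/\lambda_j}$.

The statements in \cite{PT} put no restriction on the relative size of the $\lambda_i$. Theorem \ref{T2} shows that one is necessary: if $0\ne\beta<\mu_*$ is fixed and $\lambda_2=e^{-1/\lambda_1^2}$, there is no spiked sequence. The reason is that, near $\xi_i$, the component $u_j$ shifts $\lambda_i$ by an amount of order $\beta\delta_j^2$.

Our last result assumes nothing about $\tau$ or the size of $\beta<0$. Let
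\[
E(u)=\sum_i\int_\Omega\Big(\frac12|\nabla u_i|^2-\frac{\lambda_i}2u_i^2-\frac{\mu_i}4u_i^4\Big)-\frac\beta2\sum_{i<j}\int_\Omega u_i^2u_j^2
\]
and $\mathcal N=\{u:\ u_i\ne0,\ \partial_iE(u)[u_i]=0\text{ for all }i\}$. If $\beta<0$ and the $\lambda_i$ lie between $0$ and the first Dirichlet eigenvalue, then $\inf_{\mathcal N}E$ is attained by a positive solution \cite[Section 4.3]{CS}. We call it a \emph{least energy solution}.

\begin{theorem}\label{T3}
Let $\beta<0$ and let $u$ be a sequence of least energy solutions. Along a subsequence, $\sqrt{\mu_i}\,u_i=PU_{\delta_i,\xi_i}+o(1)$ in $H^1_0(\Omega)$, with $\delta_i\to0$ and $\xi_i\to\xi_i^0\in\overline\Omega$, and $\delta_k=\max_i\delta_i$ for a fixed index $k$. Moreover:
\begin{enumerate}
\item[(i)] $\xi_k^0$ is a global minimum point of $\tau$, $\lambda_k/\lambda_*\to1$ and $\lambda_k|\ln\delta_k|\to d_*$.
\item[(ii)] If $\limsup\lambda_*\ln(|\beta|/\lambda_i)<2d_*$, then $\xi_i^0$ is a global minimum point of $\tau$ and $\lambda_i|\ln\delta_i|\to d_*$.
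\item[(iii)] If $i\ne k$ and $\liminf\lambda_*\ln(|\beta|/\lambda_i)>2d_*$, then $\xi_i^0\in\partial\Omega$.
\end{enumerate}
\end{theorem}

This is a competitive counterpart of \cite{CL}. It gives, in every domain and for every $m$, positive solutions with one bubble in each component.

\begin{example}[The ball]
In the unit ball $d(x)=2(1-|x|^2)^{-2}$ has a single critical point, so \cite{PT} does not apply. Take $\lambda_i=\lambda$ for all $i$. If $\beta<0$ is fixed, or $\beta=-e^{b/\lambda}$ with $b<4$, all components of a least energy solution blow up at the centre. If $b>4$, one blows up at the centre and the other $m-1$ at the boundary.
\end{example}

We leave open the equality cases in \eqref{cond} and in Theorem \ref{T3}, apart from the one settled in Theorem \ref{T2}(i).

\medbreak

Theorem \ref{T1} is proved by a Lyapunov--Schmidt reduction, as in \cite{Rey,MP,PT}. The main change is that the coupling is kept inside the linear operator, as a potential, and is controlled by a barrier which exists for $\beta<\mu_*$. Each component is then estimated in terms of its own rate $\delta_i$. This matters because the rates differ exponentially. The points are located by local Pohozaev identities, a device for which we refer to \cite{PWY}. Theorems \ref{T2} and \ref{T3} also use the uniform H\"older bounds of \cite{NTTV,STTZ} and the scalar energy expansion of \cite{Rey,FKK}.

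Section \ref{S2} contains the setting and the barrier. The reduction is carried out in Section \ref{S3}, and the reduced problem is expanded in Section \ref{S4}. The three theorems are proved in Section \ref{S5}. Auxiliary estimates are gathered in Appendix \ref{App}.

\section{Setting of the reduction}\label{S2}

The letters $c,C$ denote positive constants independent of $n$, and all assertions are meant for large $n$. We write $\G=(-\Delta)^{-1}$ with Dirichlet conditions, $U_i=U_{\delta_i,\xi_i}$, $L=|\ln\delta|$ and $L_i=|\ln\delta_i|$. The Sobolev constant is $S$, so that $\int_{\R^4}U^4=S^2$. We set $A=\int_{\R^4}U_{1,0}^3=8\sqrt2\,\pi^2$, so that $A^2\tau=16\pi^2d$.

For $v_i=\sqrt{\mu_i}\,u_i$, system \eqref{sys} reads
\begin{equation}\label{v}
-\Delta v_i=v_i^3+\lambda_iv_i+V_iv_i,\qquad V_i=\beta\sum_{j\ne i}\frac{v_j^2}{\mu_j}.
\end{equation}
The functions $Z^0=\delta\partial_\delta U$ and $Z^l=\delta\partial_{\xi_l}U$, $1\le l\le4$, span the kernel of $-\Delta-3U^2$ in $\mathcal D^{1,2}(\R^4)$; see \cite{BE}. The quotients $Z^l/U$ are the coordinates of the inverse stereographic projection. Hence $|Z^l|\le U$, and $\int_{\R^4}U^2Z^lZ^p=\sigma\one_{l=p}$ with $\sigma=S^2/5$. Let
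\[
K^\perp=\Big\{\phi\in H^1_0(\Omega):\int_\Omega U^2Z^l\phi=0,\ l=0,\dots,4\Big\}.
\]
We write $Z_i^l$ and $K_i^\perp$ when $U=U_i$.

We call the bubbles \emph{separated} if all $\delta_j\to0$ and, for some fixed $r_0>0$, the balls $B_{2r_0}(\xi_j)$ are disjoint and contained in $\Omega$. We then put $B_j=B_{r_0}(\xi_j)$. Note that $U_j\ge c\delta_j$ in $\Omega$ and $U_j\le C\delta_j$ outside $B_j$.

\begin{lemma}\label{barrier}
Let the bubbles be separated, and fix $i$ and $\theta\in(0,1)$. Let $V\in L^\infty(\Omega)$ satisfy
\begin{equation}\label{Vhyp}
V\le V_0:=\theta\sum_{j\ne i}U_j^2\one_{B_j}+\eta,\qquad0\le\eta\to0.
\end{equation}
Then, for all $\psi\in H^1_0(\Omega)$,
\begin{equation}\label{coerc}
\|\psi\|_V^2:=\int_\Omega|\nabla\psi|^2-V\psi^2\ge c\Big(\|\psi\|^2+\int_\Omega|V|\psi^2\Big).
\end{equation}
If moreover $(-\Delta-V)\psi\le F$, where $0\le F\in L^{4/3}(\Omega)$ and $\G F\le U_i$, then
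\[
\psi\le M_0U_i\ \text{ in }\Omega,\qquad\psi\le(1+o(1))U_i\ \text{ in }B_i.
\]
The constant $M_0\ge1$ depends only on $\theta,m,r_0,\Omega$.
\end{lemma}

\begin{proof}
Fix $\theta<\theta'<s<1$. Put $r_j=|x-\xi_j|$, $h_j=(1+r_j^2/\delta_j^2)^{-s}$ and $h=\sum_{j\ne i}h_j$. A computation gives
\[
-\Delta h_j=\Big(sU_j^2+\frac{4s(1-s)r_j^2}{(\delta_j^2+r_j^2)^2}\Big)h_j.
\]
Therefore
\[
-\Delta h_j-\theta'U_j^2h_j\ge\frac{c\,h_j}{\delta_j^2+r_j^2}\ge c\,(U_j^2+h_j)\quad\text{in }\Omega.
\]
Since $h_j\to0$ uniformly on $B_l$ for $l\ne j$, and $\eta\to0$, summation yields
\[
-\Delta h-\frac{\theta'}\theta V_0h\ge c\sum_{j\ne i}U_j^2.
\]
As $h>0$, it follows that $\int V_0\psi^2\le(\theta/\theta')\|\psi\|^2$. This proves \eqref{coerc}, and with it the maximum principle for $-\Delta-V$.

By Lemma \ref{pot}, $\G U_i\le CU_i$. So $\bar\psi=\G F+2\eta\G U_i+C_1\delta_ih$ satisfies
\[
(-\Delta-V)\bar\psi\ge(-\Delta-V_0)\bar\psi\ge F+2\eta U_i-2V_0U_i+cC_1\delta_i\sum_{j\ne i}U_j^2.
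\]
The right side is at least $F$ for a large fixed $C_1$, because $U_i\le C\delta_i$ on $B_j$. Hence $\psi\le\bar\psi$. Finally, $\delta_ih\le CU_i$ in $\Omega$ and $\delta_ih=o(1)U_i$ in $B_i$.
\end{proof}

\section{Reduction to finitely many equations}\label{S3}

\begin{lemma}\label{linear}
In the setting of Lemma \ref{barrier}, assume also that $\|V\|_{L^\infty(B_i)}\to0$. For each $f\in H^{-1}(\Omega)$ there is a unique $(\phi,a)\in K_i^\perp\times\R^5$ such that
\[
(-\Delta-V-3U_i^2)\phi=f+\sum_{l=0}^4a^lU_i^2Z_i^l.
\]
It satisfies $\|\phi\|_V+|a|\le C\|f\|_*$, where $\|f\|_*:=\sup_{\|\psi\|_V\le1}\langle f,\psi\rangle\le C\|f\|_{4/3}$.
\end{lemma}

\begin{proof}
By the Fredholm alternative it suffices to prove the estimate. Suppose that $\|\phi\|_V+|a|=1$ and $\|f\|_*\to0$. Along a subsequence, $a\to\bar a$ and $\delta_i\phi(\xi_i+\delta_i\,\cdot)\rightharpoonup\bar\phi$ in $\mathcal D^{1,2}(\R^4)$. Rescaled test functions are supported in $B_i$, where $V\to0$. Hence, with $U=U_{1,0}$,
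\[
-\Delta\bar\phi-3U^2\bar\phi=\sum_l\bar a^lU^2Z^l,\qquad\int_{\R^4}U^2Z^l\bar\phi=0.
\]
Testing with $Z^l$ gives $\bar a=0$, and then $\bar\phi=0$. Thus $\int U_i^2\phi^2\to0$. Testing the equation with $\phi$ now gives $\|\phi\|_V\to0$, a contradiction.
\end{proof}

In the rest of this section and in the next one we assume \eqref{cond}. Fix $\gamma\in(0,\min d_j)$ so small that \eqref{cond} still holds with $d_j-2\gamma$ in place of $d_j$. We take
\[
\delta_i=e^{-t_i/\lambda_i},\qquad(t_i,\xi_i)_{i=1}^m\in\mathcal P:=\prod_i[d_i-\gamma,d_i+\gamma]\times\overline\Lambda_i.
\]
All estimates below are uniform in a neighbourhood of $\mathcal P$. The bubbles are separated, and $|\beta|\delta_j^2\le\lambda_ie^{-c/\lambda_j}$ for $i\ne j$. Since $L_i\le C/\lambda_i$, we obtain
\begin{equation}\label{kappa}
\kappa:=\max_{i\ne j}|\beta|\delta_j^2(L_i+L_j)\to0.
\end{equation}
We have $\int_\Omega U_i^2U_j^2\le C\delta_i^2\delta_j^2(L_i+L_j)$ for $i\neq j$, and so
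\begin{equation}\label{inter}
|\beta|\int_\Omega U_i^2U_j^2\le C\kappa\delta_i^2,\qquad|\beta|\,\|U_iU_j\|_2\le C\kappa.
\end{equation}

\begin{proposition}\label{red}
There are $\phi_i\in K_i^\perp$ and $a_i\in\R^5$, of class $C^1$ on $\mathcal P$, such that the functions $v_i=PU_i+\phi_i$ solve
\begin{equation}\label{proj}
-\Delta v_i-v_i^3-\lambda_iv_i-V_iv_i=\sum_{l=0}^4a_i^lU_i^2Z_i^l,\qquad i=1,\dots,m,
\end{equation}
with $V_i$ as in \eqref{v}. They satisfy $|v_i|\le CU_i$ and $\|\phi_i\|+|a_i|=o(\delta_i)$. If all $a_i$ vanish, then all $v_i$ are positive.
\end{proposition}

\begin{proof}
Choose $\eps>0$ and $\theta\in(0,1)$ with $(1+\eps)^2\beta/\mu_*\le\theta$. Let $\mathcal S$ be the closed subset of $L^4(\Omega)^m$ consisting of those $\phi$ for which, with $v_i=PU_i+\phi_i$,
\[
\|\phi_i\|_4\le\delta_i,\qquad|v_i|\le2M_0U_i\ \text{ in }\Omega,\qquad|v_i|\le(1+\eps)U_i\ \text{ in }B_i.
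\]
For $\phi\in\mathcal S$ we have $|\beta|v_j^2\le C\kappa$ outside $B_j$. Hence $V_i$ satisfies the hypotheses of Lemma \ref{linear}. Let $(\hat\phi_i,a_i)\in K_i^\perp\times\R^5$ solve
\[
(-\Delta-V_i-3U_i^2)\hat\phi_i=V_iPU_i+N_i+\sum_la_i^lU_i^2Z_i^l,
\]
where
\begin{equation}\label{N}
N_i=(PU_i)^3-U_i^3+3\big((PU_i)^2-U_i^2\big)\phi_i+3PU_i\,\phi_i^2+\phi_i^3+\lambda_iv_i.
\end{equation}
The fixed points of $\phi\mapsto\hat\phi$ are exactly the solutions of \eqref{proj} in $\mathcal S$ with $\phi_i\in K_i^\perp$.

\medbreak
\noindent\emph{Step 1: $\hat\phi\in\mathcal S$.} By Cauchy--Schwarz, \eqref{coerc} and \eqref{inter},
\[
\|V_iPU_i\|_*\le C\Big(\int_\Omega|V_i|U_i^2\Big)^{1/2}=o(\delta_i).
\]
Lemma \ref{exp} gives $\|N_i\|_{4/3}\le C(\delta_i^2+\lambda_i\delta_i)$. Therefore $\|\hat\phi_i\|+|a_i|=o(\delta_i)$.

The function $\hat v_i=PU_i+\hat\phi_i$ solves $(-\Delta-V_i)\hat v_i=U_i^3+F_i$, where
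\[
|F_i|\le CU_i^2\big(\delta_i+|\phi_i|+|\hat\phi_i|\big)+C\lambda_iU_i+C|a_i|U_i^3.
\]
By Lemma \ref{pot}, $\G(U_i^3+|F_i|)\le(1+o(1))U_i$. Lemma \ref{barrier}, applied to $\pm\hat v_i$, gives the two pointwise bounds required in $\mathcal S$.

\medbreak
\noindent\emph{Step 2: contraction.} Let $\phi,\phi'\in\mathcal S$. Then $\hat\phi_i-\hat\phi_i'$ solves the problem of Lemma \ref{linear} with $V=V_i$ and $f=(V_i-V_i')\hat v_i'+N_i-N_i'$. By \eqref{inter} and \eqref{N},
\[
\|f\|_{4/3}\le C|\beta|\sum_{j\ne i}\|U_iU_j\|_2\|\phi_j-\phi_j'\|_4+o(1)\|\phi_i-\phi_i'\|_4=o(1)\|\phi-\phi'\|_4.
\]
So there is a unique fixed point in $\mathcal S$.

\medbreak
\noindent\emph{Step 3: regularity and sign.} For fixed $n$ the fixed points are bounded in $W^{2,p}$ for every $p<\infty$. By uniqueness they depend continuously on the parameters. The linearization of \eqref{proj} in $(\phi,a)$ differs from the operators of Lemma \ref{linear} by the terms
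\[
3(U_i^2-v_i^2)\psi_i-\lambda_i\psi_i-2\beta\sum_{j\ne i}\mu_j^{-1}v_iv_j\psi_j.
\]
These have norm $o(1)$ from $L^4$ to $L^{4/3}$, by \eqref{inter}. So the linearization is invertible. The implicit function theorem, applied to \eqref{proj} together with the orthogonality conditions, gives $C^1$ dependence.

If $a_i=0$, test \eqref{proj} with the negative part $v_i^-\le|\phi_i|$. By \eqref{coerc},
\[
\|v_i^-\|^2\le C(\|\phi_i\|_4^2+\lambda_i)\|v_i^-\|^2.
\]
Hence $v_i\ge0$, and $v_i>0$ by the strong maximum principle.
\end{proof}

\section{Expansion of the reduced problem}\label{S4}

Define the reduced energy by $\widetilde E=E(v_1/\sqrt{\mu_1},\dots,v_m/\sqrt{\mu_m})$, with $v_i$ given by Proposition \ref{red}. Let $D_i^0=\delta_i\partial_{\delta_i}$ and $D_i^l=\delta_i\partial_{(\xi_i)_l}$. Every error term below is measured by $\delta_i$ alone.

\begin{proposition}\label{expansion}
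Uniformly in $\mathcal P$, for $1\le l\le4$,
\begin{equation}\label{a}
\sigma a_i^0=16\pi^2\delta_i^2\big(d(\xi_i)-t_i+o(1)\big),\qquad\sigma a_i^l=8\pi^2\delta_i^3\big(\partial_ld(\xi_i)+o(1)\big).
\end{equation}
Moreover, for $0\le l\le4$,
\begin{equation}\label{DE}
\mu_iD_i^l\widetilde E=\sigma a_i^l+o(\delta_i)|a_i|=\sigma a_i^l+o(\delta_i^3).
\end{equation}
In particular, all $a_i$ vanish at a critical point of $\widetilde E$.
\end{proposition}

\begin{proof}
\emph{Step 1: dilations.} Test \eqref{proj} with $PZ_i^0$. The coupling term is $o(\delta_i^2)$ by \eqref{inter}, and
\begin{equation}\label{gram}
\int_\Omega U_i^2Z_i^pPZ_i^l=\sigma\one_{p=l}+O(\delta_i^2).
\end{equation}
Since $\|\phi_i\|+|a_i|=o(\delta_i)$, Lemma \ref{dil} gives the first formula in \eqref{a}.

\medbreak
\noindent\emph{Step 2: translations.} Let $\chi$ be a radial cut-off centred at $\xi_i$, equal to $1$ in $B_{r_0/4}(\xi_i)$ and supported in $B_{r_0/2}(\xi_i)$. Test \eqref{proj} with $\chi\partial_lv_i$. For any smooth $v$,
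\[
\int(-\Delta v)\chi\partial_lv=\int\partial_lv\,\nabla v\cdot\nabla\chi-\frac12|\nabla v|^2\partial_l\chi.
\]
The right side only involves the support of $\nabla\chi$, where $\nabla PU_i=O(\delta_i)$. So we may replace $v_i$ by $PU_i$ with an error $o(\delta_i^2)$. By Lemma \ref{exp}, radial symmetry and the symmetry of $H$,
\[
\int(-\Delta v_i)\chi\partial_lv_i=\int U_i^3\chi\,\partial_lPU_i+o(\delta_i^2)=-\frac{A^2}2\delta_i^2\partial_l\tau(\xi_i)+o(\delta_i^2).
\]
Integration by parts gives $\int(v_i^3+\lambda_iv_i)\chi\partial_lv_i=o(\delta_i^2)$. Next, $\partial_lU_i=-Z_i^l/\delta_i$, $\nabla(PU_i-U_i)=O(\delta_i)$ and $\|U_i^3\|_2\|\phi_i\|=o(1)$. Hence
\[
\sum_pa_i^p\int U_i^2Z_i^p\chi\partial_lv_i=-\frac{\sigma a_i^l}{\delta_i}+o(|a_i|).
\]

It remains to estimate the coupling term. With $f_j=\beta\mu_i^{-1}\chi v_i^2v_j$,
\[
\int V_iv_i\chi\partial_lv_i=-\frac12\int V_iv_i^2\partial_l\chi-\sum_{j\ne i}\frac{\mu_i}{\mu_j}\int f_j\partial_lv_j.
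\]
The first integral on the right is $o(\delta_i^2)$. For the others we use a cancellation: $\int f_j\,\partial_l(\Gamma*f_j)=0$, because $\partial_l\Gamma$ is odd. We have
\[
\|f_j\|_1\le C|\beta|\delta_j\delta_i^2L_i\le C\kappa\delta_j.
\]
By the $j$-th equation and \eqref{kappa}, the function $y_j=v_j-\Gamma*f_j$ satisfies $|\Delta y_j|\le C\delta_j$ in $B_i$. Also $\|y_j\|_{L^1(B_i)}\le C\delta_j$. Thus $|\nabla y_j|\le C\delta_j$ on the support of $\chi$, and
\[
\Big|\int f_j\partial_lv_j\Big|=\Big|\int f_j\partial_ly_j\Big|\le C|\beta|\delta_j^2L_i\,\delta_i^2\le C\kappa\delta_i^2.
\]
Altogether,
\[
\sigma a_i^l=8\pi^2\delta_i^3\big(\partial_ld(\xi_i)+o(1)\big)+o(\delta_i)|a_i|.
\]
Together with Step 1 this gives first $|a_i|=O(\delta_i^2)$, and then \eqref{a}.

\medbreak
\noindent\emph{Step 3: the energy.} By \eqref{proj},
\[
D_i^l\widetilde E=\sum_{j,p}\mu_j^{-1}a_j^p\int U_j^2Z_j^p\,D_i^lv_j.
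\]
Differentiating the orthogonality conditions gives
\[
\int U_j^2Z_j^pD_i^l\phi_j=-\int D_i^l(U_j^2Z_j^p)\phi_j.
\]
This vanishes for $j\ne i$ and is $O(\|\phi_i\|)$ for $j=i$. Now \eqref{DE} follows from \eqref{gram}.
\end{proof}

\section{Proofs of the theorems}\label{S5}

\subsection{Proof of Theorem \ref{T1}}

Assume (A). By Sard's theorem, $d$ has a regular value $s_i$ with
\[
d_i<s_i<\min\Big\{d_i+\frac\gamma2,\ \min_{\partial\Lambda_i}d\Big\}.
\]
Replace $\Lambda_i$ by $\Lambda_i\cap\{d<s_i\}$ and minimize $\widetilde E$ over $\mathcal P$. By Proposition \ref{expansion}, $\partial_{t_i}\widetilde E>0$ when $t_i=d_i+\gamma$, and $\partial_{t_i}\widetilde E<0$ when $t_i=d_i-\gamma$. Also $\nabla_{\xi_i}\widetilde E\cdot\nabla d(\xi_i)>0$ when $\xi_i\in\partial\Lambda_i$. So the minimum is interior and gives a positive solution. Since $\gamma$ is arbitrarily small, a diagonal argument yields solutions with $t_i\to d_i$ and $d(\xi_i)\to d_i$.

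Assume (B). By excision we may replace $\Lambda_i$ by $\Lambda_i\cap\{|d-d_i|<\gamma/2\}$. By \eqref{a}, up to positive factors the map $(a_i)_i$ converges uniformly on $\mathcal P$ to $(d(\xi_i)-t_i,\nabla d(\xi_i))_i$. The linear homotopy from this map to $(d_i-t_i,\nabla d(\xi_i))_i$ has no zero on $\partial\mathcal P$. So its degree is $\pm\prod_i\deg(\nabla\tau,\Lambda_i,0)\ne0$. Hence all $a_i$ vanish at some point of $\mathcal P$, which gives a positive solution. At that point $\nabla d(\xi_i)\to0$ and $t_i-d(\xi_i)\to0$, by \eqref{a}.\qed

\subsection{Proof of Theorem \ref{T2}}

(i) Since $v_i>0$ solves \eqref{v}, we have $\int V_i\psi^2\le\|\psi\|^2$ for all $\psi\in H^1_0(\Omega)$. For $\beta>0$ and $\psi=v_j$, $j\ne i$, this gives
\[
\frac\beta{\mu_j}\le\frac{\|v_j\|^2}{\|v_j\|_4^4}\to1.
\]
Suppose now that $\beta=\mu_1\le\mu_2$ and $\lambda_1=\lambda_2$. Test the first equation with $u_2$ and the second with $u_1$, and subtract. We get $(\mu_2-\mu_1)\int u_1u_2^3=0$, so $\mu_1=\mu_2=\beta$. Then $u_1$ and $u_2$ are positive Dirichlet solutions of the same linear equation. Hence they are proportional, which is impossible for large $n$ because $\xi_1^0\ne\xi_2^0$.

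\medbreak

(ii) It suffices to show that every subsequence has a further subsequence along which the inequality holds. So we may assume that $\beta\ne0$ has a fixed sign. By \eqref{gram} and the inverse function theorem, we can change $\delta_i$ and $\xi_i$ by $o(\delta_i)$ so that $\phi_i\in K_i^\perp$.

\medbreak
\noindent\emph{Step 1: $v_i\le CPU_i$.} If $\beta<0$, Lemma \ref{upper} gives $v_i\le CU_i$.

If $\beta>0$, the same lemma applies to $\sum_jv_j$ and gives $v_j\le C\sum_lU_l$. Hence $v_j^2\le U_j^2+Cg\sum_lU_l$, where $g=\sum_j|\phi_j|$. The potential $V=\beta\sum_{j\ne i}U_j^2/\mu_j$ satisfies \eqref{Vhyp}, and
\[
(-\Delta-V)v_i\le F:=U_i^2v_i+\lambda_iv_i+Cg\,v_i\sum_lU_l.
\]
Let $M=\sup v_i/U_i<\infty$. For $l\ne i$ we have $U_lU_i\le CU_i+C\delta_iU_l$. So Lemma \ref{pot} gives
\[
\G F\le C\big(\|v_i\|_4+M\lambda_i+M\|g\|_4\big)U_i.
\]
By Lemma \ref{barrier}, $M\le C+o(1)M$. Thus again $v_i\le CU_i$.

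In both cases $v_i\le C\delta_i$ and $-\Delta v_i\le C\delta_i$ near $\partial\Omega$. Hence $v_i\le C\delta_i\dist(\cdot,\partial\Omega)$ there, and the claim follows from Lemma \ref{exp}.

\medbreak
\noindent\emph{Step 2: the dilation identity.} Fix $i$ and drop it from the notation. Put $X=\int|V|\,v\,PU$. Testing \eqref{v} with $PU$ shows that $X\to0$, because $V$ has a sign. Let $\eps^2=\delta^2+X+\|\phi\|^2$. With $N$ as in \eqref{N},
\[
-\Delta\phi-3U^2\phi=Vv+N,\qquad\|N\|_{4/3}=o(\eps).
\]
A rescaled test function $\psi$ satisfies $|\psi|\le CPU$, so $|\int Vv\psi|\le CX=o(\eps)$. As in Lemma \ref{linear}, the rescalings of $\phi/\eps$ tend weakly to $0$. Therefore $\int U^2\phi^2=o(\eps^2)$. Testing with $\phi$ and using $|\phi|\le CPU$, we obtain $\|\phi\|^2\le CX+o(\eps^2)$. Since $\lambda L-d(\xi)\to0$, Lemma \ref{dil} now gives
\begin{equation}\label{key}
\|\phi\|^2\le CX+o(\delta^2),\qquad\int Vv\,PZ^0=o(\delta^2+X).
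\end{equation}

\medbreak
\noindent\emph{Step 3: $X=o(\delta^2)$ and $\|\phi\|=o(\delta)$.} Let $X'$ be the part of the integral $X$ over $B_{2\delta}(\xi)$. By Lemma \ref{exp}, $|\int Vv\,PZ^0|\ge\frac12X-4X'$. In view of \eqref{key}, it suffices to prove that $X'=o(X)$. Note that $X'\le C\delta^2\sup_{B_{2\delta}(\xi)}|V|$.

If $\beta>0$, then $v_j\ge\G(v_j^3)\ge cU_j$ on compact subsets of $\Omega$, for every $j$. Therefore
\begin{equation}\label{pos}
X\ge c\beta\delta_i^2L_i\sum_{j\ne i}\delta_j^2,\qquad X'\le C\beta\delta_i^2\sum_{j\ne i}\delta_j^2,
\end{equation}
and the claim follows.

Let $\beta<0$. The functions $\delta u_j(\xi+\delta\,\cdot)$ are locally bounded by Step 1, so Lemma \ref{holder} applies to them. Hence $\delta v(\xi+\delta\,\cdot)\to U_{1,0}$ locally \emph{uniformly}. In $B_i$ we have $\Delta v_j\ge-v_j$ for $j\ne i$, and so $\Delta|V|\ge-2|V|$. Let $D_r=\{r<|x-\xi|<2r\}$. The local bound for subsolutions and the maximum principle in small balls give
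\[
\sup_{B_{2\delta}(\xi)}|V|\le Cr^{-4}\int_{D_r}|V|\qquad\text{for small }r\ge2\delta.
\]
Fix an integer $q$ and sum over $r=2\delta,4\delta,\dots,2^q\delta$. On each of these annuli $v\,PU\ge c\delta^2r^{-4}$ for large $n$, with $c$ independent of $q$. Hence $X\ge cqX'$ for large $n$. As $q$ is arbitrary, $X'=o(X)$.

\medbreak
\noindent\emph{Step 4: conclusion.} We write $X_i$ for $X$, and fix $i\ne j$. Since $\lambda_jL_j\to d(\xi_j^0)$, it suffices to show that
\begin{equation}\label{goal}
|\beta|\delta_j^2\le\lambda_ie^{o(1)/\lambda_j}.
\end{equation}
For $\beta>0$ this follows from \eqref{pos} and Step 3, because $L_i\ge c/\lambda_i$.

Let $\beta<0$. By Step 3, for every $l$ we have $v_l/\delta_l\to AG(\cdot,\xi_l^0)$ in $L^4$ on a fixed ball away from the concentration points. Hence
\[
|\beta|\delta_j^2\le CX_i/\delta_i^2\to0.
\]
If $L_i<4L_j$, then $\lambda_j\le C\lambda_i$. So $\lambda_j\ln\lambda_i\to0$, and \eqref{goal} holds.

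If $L_i\ge4L_j$, Lemma \ref{lower} gives $|V_i|\ge c|\beta|\delta_j^2$ on $D=B_i\setminus B_{\sqrt{\delta_i}}(\xi_i)$. Moreover,
\[
\int_Dv_iPU_i\ge\int_D(PU_i)^2-C\delta_i\|\phi_i\|\ge c\delta_i^2L_i.
\]
Thus $|\beta|\delta_j^2L_i\le CX_i/\delta_i^2\to0$, and \eqref{goal} holds again.\qed

\subsection{Proof of Theorem \ref{T3}}

For a nonempty set $J$ of indices, let $E_J$ and $\mathcal N_J$ be the energy and the Nehari set of the corresponding subsystem. Put $e_J=\inf_{\mathcal N_J}E_J$ and $e=E(u)$. We write
\[
|v|_i^2=\int_\Omega|\nabla v|^2-\lambda_iv^2,\qquad S_{\lambda_i}=\inf_{v\ne0}\frac{|v|_i^2}{\|v\|_4^2}.
\]
Thus $e_{\{i\}}=S_{\lambda_i}^2/(4\mu_i)$.

\begin{lemma}\label{nehari}
{\rm(a)} $e\le e_J+\sum_{j\notin J}S^2/(4\mu_j)$.

{\rm(b)} Let $w=(w_j)_{j\in J}$ satisfy $\|w_j\|_4\ge c$, $\beta\int w_j^2w_l^2\to0$ for $j\ne l$, and $g_j:=\partial_jE_J(w)[w_j]\to0$. Then $e_J\le E_J(w)+C|g|^2$.
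\end{lemma}

\begin{proof}
Let $\mathsf B_{jj}=\mu_j\|w_j\|_4^4$ and $\mathsf B_{jl}=\beta\int w_j^2w_l^2$. The function $s\mapsto E_J((\sqrt{s_j}\,w_j)_j)$ is quadratic. Its Hessian is $-\mathsf B/2$ and its gradient at $(1,\dots,1)$ is $g/2$. Suppose that $\mathsf B$ is invertible and that $s=(1,\dots,1)+\mathsf B^{-1}g$ has positive entries. Then $(\sqrt{s_j}\,w_j)_j$ belongs to $\mathcal N_J$ and has energy $E_J(w)+\frac14g\cdot\mathsf B^{-1}g$. This proves (b).

On $\mathcal N_J$ the matrix $\mathsf B$ is strictly diagonally dominant, because $\beta<0$. Hence the compactly supported elements are dense in $\mathcal N_J$. To such an element we append components with disjoint supports in the unoccupied part of $\Omega$, each with Sobolev quotient arbitrarily close to $S$. This proves (a).
\end{proof}

We use the following scalar facts; see \cite{Rey} and \cite[Sections 1--5]{FKK}. First,
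\begin{equation}\label{Slam}
S-S_\lambda=e^{-(2d_*+o(1))/\lambda}\qquad\text{as }\lambda\to0.
\end{equation}
Second, let $v\ge0$ be a sequence in $H^1_0(\Omega)$ with $\|v\|^2\to S^2$ and $\|v\|_4^4\to S^2$. Along a subsequence, $v=\alpha(PU_{\delta,\xi}+w)$ with $\alpha\to1$, $\|w\|\to0$ and $\dist(\xi,\partial\Omega)/\delta\to\infty$, and
\begin{equation}\label{FKK}
\alpha^{-2}\big(\|v\|^2-S\|v\|_4^2\big)\ge(16\pi^2+o(1))\,d(\xi)\delta^2+c\|w\|^2.
\end{equation}
For $v=PU_{\delta,\xi}$, with $\alpha=1$ and $w=0$, equality holds in \eqref{FKK}.

\medbreak
\noindent\emph{Step 1: each component is a bubble.} Set $W_i=-V_i\ge0$ and
\[
Y_i=\int W_iv_i^2,\qquad q_i=\frac{|v_i|_i^2}{\|v_i\|_4^2},\qquad Q_i(v)=\frac{|v|_i^2+\int W_iv^2}{\|v\|_4^2}.
\]
By \eqref{v}, $\|v_i\|_4^4=|v_i|_i^2+Y_i$. Hence $Q_i(v_i)=\|v_i\|_4^2\ge q_i\ge S_{\lambda_i}$ and $|v_i|_i^2\ge q_i^2$. Apply Lemma \ref{nehari}(a) with $J=\{j\}$, where $\lambda_j=\lambda_*$. We get
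\begin{equation}\label{level}
\sum_i\frac{q_i^2}{\mu_i}\le\sum_i\frac{|v_i|_i^2}{\mu_i}=4e\le\sum_i\frac{S^2}{\mu_i}-c\,(S-S_{\lambda_*}).
\end{equation}
It follows that $q_i\to S$, $\|v_i\|_4^2\to S$ and $Y_i\to0$. So $v_i=\alpha_i(PU_i+w_i)$ as above, and $v_i\le CU_i$ by Lemma \ref{upper}. We pass to a subsequence along which the $\xi_i$ converge and the index $k$ of the largest $\delta_i$ is fixed.

Suppose that $\tilde v\neq0$ satisfies $\|\tilde v\|_4^2=Q_i(\tilde v)$ and $\tilde Y:=\int W_i\tilde v^2\to0$. Replacing $u_i$ by $\tilde v/\sqrt{\mu_i}$ changes the energy by $(Q_i(\tilde v)^2-Q_i(v_i)^2)/(4\mu_i)$. It produces $|g|\le C(Y_i+\tilde Y)$ in Lemma \ref{nehari}(b). Hence
\[
Q_i(v_i)\le Q_i(\tilde v)+C(Y_i^2+\tilde Y^2).
\]
Since $Q_i(v_i)=q_i+Y_i/\|v_i\|_4^2$ and $Y_i\to0$, this gives
\begin{equation}\label{almost}
q_i+cY_i\le Q_i(\tilde v)+C\tilde Y^2.
\end{equation}
For each $n$ the potential $W_i$ is bounded. Letting $\tilde v$ concentrate, we deduce that $S-q_i\ge cY_i$.

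Put $T_i=\lambda_iL_i$ and $\gamma_i=\delta_i^2T_i$. By Lemma \ref{exp},
\[
\int(PU_i+w_i)^2\le16\pi^2\delta_i^2L_i+C\delta_i^2+C\|w_i\|^2.
\]
Together with \eqref{FKK}, this yields
\begin{equation}\label{main}
0\le(S-q_i)+Y_i+\|w_i\|^2\le C\delta_i^2\big(T_i-(1+o(1))d(\xi_i)\big)\le C\gamma_i,
\end{equation}
where the three terms on the left are nonnegative. In particular,
\begin{equation}\label{T}
T_i\ge(1+o(1))\,d(\xi_i)\ge d_*+o(1),\qquad S-q_i\le C\delta_i^2L_i.
\end{equation}

\medbreak
\noindent\emph{Step 2: proof of {\rm(i)}.} By \eqref{level} and \eqref{Slam}, $\max_i(S-q_i)\ge e^{-(2d_*+o(1))/\lambda_*}$. So \eqref{T} gives $\lambda_*L_k\le d_*+o(1)$. On the other hand,
\[
\lambda_*L_k\ge T_k\ge(1+o(1))d(\xi_k).
\]
This proves (i). By \eqref{main} we also have $\|w_k\|=o(\delta_k)$, and therefore
\begin{equation}\label{vk}
v_k/\delta_k\to AG(\cdot,\xi_k^0)\quad\text{in }L^4_{\rm loc}(\Omega\setminus\{\xi_k^0\}).
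\end{equation}

\medbreak
\noindent\emph{Step 3: proof of {\rm(ii)}.} By (i), the hypothesis implies $|\beta|\delta_k^2=o(\lambda_i)$. Hence $W_i=o(\lambda_i)$ uniformly away from the points $\xi_j^0$.

Fix $\eps>0$ and a point $\xi\in\Omega$, different from all the $\xi_j^0$, with $d(\xi)<d_*+\eps$. Let $\delta=e^{-(d_*+3\eps)/\lambda_i}$ and $U=U_{\delta,\xi}$. Let $\chi$ be a cut-off which vanishes in the balls $B_r(\xi_j^0)$ and equals $1$ outside the balls $B_{2r}(\xi_j^0)$, with $|\nabla\chi|\le C/r$. Near these points $PU=O(\delta)$ in $C^1$. So $\|\chi PU\|^2\le\|PU\|^2+\eps\delta^2$ for a small fixed $r$. Also
\[
\|\chi PU\|_4^4=\|PU\|_4^4+O(\delta^4),\qquad\int(\chi PU)^2=16\pi^2\delta^2L+O(\delta^2).
\]
The equality case of \eqref{FKK} now gives $Q_i(\chi PU)\le S-c\eps\delta^2$, and $\int W_i(\chi PU)^2=o(\delta^2)$. Applying \eqref{almost} to the appropriate multiple of $\chi PU$, we obtain $S-q_i\ge c\eps\delta^2$. As $\eps$ is arbitrary, \eqref{T} gives $T_i\to d_*$ and $d(\xi_i)\to d_*$.

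\medbreak
\noindent\emph{Step 4: proof of {\rm(iii)}, assuming one estimate.} Let $I=\{i\ne k:\xi_i^0\in\Omega\}$. We claim that, along a further subsequence,
\begin{equation}\label{claim}
|\beta|\delta_k^2\le C\lambda_i/\lambda_*\qquad\text{for all }i\in I.
\end{equation}
By (i), this gives $\limsup\lambda_*\ln(|\beta|/\lambda_i)\le2d_*$ for $i\in I$ along that subsequence, which proves (iii).

Let $i\in I$ and $D_r=\{r<|x-\xi_i|<2r\}$. By \eqref{main} and Chebyshev's inequality, the set where $|w_i|>c\delta_ir^{-2}$ has measure at most $CT_i^2r^8$. So there is a small fixed $\eta>0$ such that $v_i\ge c\delta_ir^{-2}$ on three quarters of $D_r$ whenever $\delta_i\le r\le\eta T_i^{-1/2}$.

Call such an $r$ \emph{good} if, in addition, $\sum_{j\ne i}u_j\ge c\delta_k$ on half of $D_r$. A good annulus contributes at least $c|\beta|\delta_k^2\delta_i^2$ to $Y_i$, while $Y_i\le C\gamma_i$. Hence, if there are $\nu$ disjoint good annuli,
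\begin{equation}\label{count}
\nu\,|\beta|\delta_k^2\le C\lambda_iL_i.
\end{equation}

If $L_i<4L_k$, then $T_i$ is bounded, and a small fixed $r$ is good by \eqref{vk}. Then \eqref{count}, with $\nu=1$, gives \eqref{claim} for this $i$.

If $L_i\ge4L_k$, it suffices to show that
\begin{equation}\label{good}
\text{every }r\in[\delta_i^{1/2},\delta_i^{1/4}]\text{ is good},
\end{equation}
for then \eqref{count} holds with $\nu\ge cL_i$. These radii are admissible because $T_i\le L_i$. If $|\beta|\delta_k^2$ is bounded, \eqref{good} follows from Lemma \ref{lower} and \eqref{vk}.

It remains to prove that $|\beta|\delta_k^2$ is bounded when $I\ne\emptyset$. For this it is enough to establish \eqref{claim} for a single index. We choose $i\in I$ with the largest $\gamma_i$. We may assume that $L_i\ge4L_k$, and we prove \eqref{good} directly.

\medbreak
\noindent\emph{Step 5: removing the components in $I$.} Let $J$ be the complement of $I$. Split $W_k=W'+W''$, where $W'$ comes from the indices in $J\setminus\{k\}$ and $W''$ from those in $I$. Let $\mathcal A=-\Delta-\lambda_k+W'$, with energy norm $\|\cdot\|_{\mathcal A}$. Define
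\[
z=\mathcal A^{-1}(W''v_k)\ge0,\qquad\tilde v=v_k+z,\qquad\text{so that }\mathcal A\tilde v=v_k^3.
\]
We show that
\begin{equation}\label{z}
\|z\|_{\mathcal A}^2\le C\gamma_i.
\end{equation}

By \eqref{main}, $Y'':=\int W''v_k^2\le C\sum_{j\in I}Y_j\le C\gamma_i$. Moreover,
\[
\int v_k^3z=Y''+\|z\|_{\mathcal A}^2,\qquad\|v_k\|_4^4+\int v_k^3z=\|\tilde v\|_{\mathcal A}^2\le\frac{\|v_k\|_4^6}{S_{\lambda_k}}.
\]
Hence $\|z\|_{\mathcal A}\to0$.

In $(u_j)_{j\in J}$, replace $u_k$ by $\tilde v/\sqrt{\mu_k}$. By the convexity of $t\mapsto t^4$, the energy $E_J$ changes by at most
\[
\frac1{\mu_k}\Big(\langle v_k,z\rangle_{\mathcal A}+\frac12\|z\|_{\mathcal A}^2-\int v_k^3z\Big)=-\frac1{2\mu_k}\|z\|_{\mathcal A}^2.
\]
The quantities $g_j$ of Lemma \ref{nehari}(b) satisfy
\begin{align*}
\mu_k|g_k|&=\int\tilde v^4-v_k^3\tilde v\le C\big(\gamma_i+\|z\|_{\mathcal A}^2\big),\\
|g_l|&\le C\gamma_i+C\int W'(2v_kz+z^2)\le C\gamma_i+o(1)\|z\|_{\mathcal A}\qquad(l\in J\setminus\{k\}).
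\end{align*}
In the second line we used $\int W'v_k^2\le Y_k\to0$. Therefore
\[
e_J\le E_J\big((u_j)_{j\in J}\big)-c\|z\|_{\mathcal A}^2+C\gamma_i^2.
\]
On the other hand, for $j\in I$, \eqref{main} gives
\[
\frac12|v_j|_j^2-\frac14\|v_j\|_4^4\ge\frac14(q_j^2-Y_j)\ge\frac{S^2}4-C\gamma_i.
\]
Discarding the nonnegative coupling terms which involve $I$, we obtain
\[
e\ge E_J\big((u_j)_{j\in J}\big)+\sum_{j\in I}\frac{S^2}{4\mu_j}-C\gamma_i.
\]
These two energy inequalities and Lemma \ref{nehari}(a) give \eqref{z}.

\medbreak
\noindent\emph{Step 6: proof of \eqref{good}.} Take a small ball $B\Subset\Omega$ centred at $\xi_i^0$ whose boundary contains none of the $\xi_j^0$. Near $\partial B$ the vector $u/\delta_k$ is bounded, and it solves a competitive system with coupling $\beta\delta_k^2$. By Lemma \ref{holder} and \eqref{vk}, $v_k\ge c\delta_k$ in a shell around $\partial B$.

Let $l\in J\setminus\{k\}$, so that $\xi_l^0\in\partial\Omega$. Near $\overline B$ we have $v_l\le C\delta_k$ and $-\Delta v_l\le v_l$. In the shell we also have
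\[
-\Delta v_l+c|\beta|\delta_k^2v_l\le v_l.
\]
Testing with a cut-off bounds the integral of $v_l$ over a thinner shell by $C\delta_k/(1+|\beta|\delta_k^2)$. The local bound for subsolutions and the maximum principle then give
\[
v_l\le\frac{C\delta_k}{1+|\beta|\delta_k^2}\quad\text{in }B.
\]
Hence $W'\le C$ in $B$, and so $(-\Delta+C)\tilde v\ge0$ in $B$. Since $\tilde v\ge v_k\ge c\delta_k$ on $\partial B$, we conclude that $v_k+z\ge c\delta_k$ in $B$.

By \eqref{z}, and because $\delta_k^4\ge\delta_i$, the set where $z>c\delta_k/2$ has measure at most
\[
C\gamma_i^2/\delta_k^4\le C\delta_i^3L_i^2.
\]
This is $o(|D_r|)$ for $r\ge\delta_i^{1/2}$. So \eqref{good} holds, and the proof is complete.\qed

\appendix
\section{Auxiliary estimates}\label{App}

We write $U=U_{\delta,\xi}$, with $\delta\to0$.

\begin{lemma}\label{exp}
Uniformly for $\xi$ in compact subsets of $\Omega$:
\begin{enumerate}
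\item $PU=U-A\delta H(\cdot,\xi)+O(\delta^3)$ in $C^1(\overline\Omega)$, and $PZ^l=Z^l+O(\delta)$ in $L^\infty(\Omega)$;
\item $c\delta\dist(\cdot,\partial\Omega)\le PU\le U$ in $\Omega$, and $PU\ge cU$ on compact subsets of $\Omega$;
\item $|PZ^l|\le3PU$ in $\Omega$, and $PZ^0\ge\frac12PU$ outside $B_{2\delta}(\xi)$;
\item $\int_\Omega U^2=16\pi^2\delta^2L+O(\delta^2)$, and $\|U\|_{L^{4/3}(\Omega)}+\|U^2\|_{L^{4/3}(\Omega)}\le C\delta$.
\end{enumerate}
The upper bounds in {\rm(4)} are uniform for all $\xi\in\Omega$.
\end{lemma}

\begin{proof}
Item (1) follows from Schauder estimates for the harmonic corrections, as in \cite[Proposition 1]{Rey}. Item (2) follows from the Green representation and Hopf's lemma, and (4) from direct integration. The first part of (3) holds because $|\Delta Z^l|\le3U^3$.

For the second part, let $Y=U-Z^0=2\delta^2U/(\delta^2+|x-\xi|^2)$. By the maximum principle, $PY\le Y$. For $2\delta\le|x-\xi|\le r_1$, with $r_1$ small and fixed, we have $Y\le\frac25U\le\frac12PU$. For $|x-\xi|\ge r_1$, we have $|PY|\le C\delta^3\dist(x,\partial\Omega)\le\frac12PU$.
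\end{proof}

\begin{lemma}\label{pot}
For all $\xi\in\Omega$ and $g\in L^4(\R^4)$,
\[
\Gamma*(U^2|g|)\le C\|g\|_4U,\qquad\Gamma*(U|g|)\le\frac{C\|g\|_4\,\delta}{\delta+|x-\xi|},\qquad\Gamma*(U^2\one_\Omega)\le\frac{C\delta^2L}{|x-\xi|^2}.
\]
In particular, $\Gamma*(U|g|)\le C\|g\|_4\min\{1,U\}$ in $\Omega$, and $\G U\le CU$.
\end{lemma}

\begin{proof}
The first two estimates are scale invariant. For $\delta=1$ and $\xi=0$ they follow from H\"older's inequality and the bounds
\[
\int_{\R^4}\frac{(1+|y|)^{-16/3}}{|x-y|^{8/3}}\,dy\le\frac C{(1+|x|)^{8/3}},\qquad\int_{\R^4}\frac{(1+|y|)^{-8/3}}{|x-y|^{8/3}}\,dy\le\frac C{(1+|x|)^{4/3}}.
\]
For the third, split the integral at $|x-y|=|x-\xi|/2$ and use Lemma \ref{exp}(4).
\end{proof}

\begin{lemma}\label{dil}
Let $\xi$ stay in a compact subset of $\Omega$ and let $\lambda\to0$. Let $v=PU+\phi$, with $\phi\in H^1_0(\Omega)$, $|\phi|\le CU$ and $\|\phi\|\to0$. Then
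\[
\int_\Omega(-\Delta v-v^3-\lambda v)PZ^0=16\pi^2\delta^2\big(d(\xi)-\lambda L\big)+o(\delta^2+\|\phi\|^2)+O\Big(\int_\Omega U^2\phi^2\Big).
\]
\end{lemma}

\begin{proof}
Since $3\int_{\R^4}U^2Z^0=A\delta$, Lemma \ref{exp} gives
\[
\int\big(U^3-(PU)^3\big)PZ^0=3A\delta\int U^2Z^0H(\cdot,\xi)+o(\delta^2)=A^2\tau(\xi)\delta^2+o(\delta^2).
\]
The part of $\int(-\Delta v-v^3)PZ^0$ which is linear in $\phi$ is
\[
3\int\big(U^2Z^0-(PU)^2PZ^0\big)\phi=O\Big(\delta\int U^2|\phi|\Big)=O(\delta^2\|\phi\|).
\]
The quadratic and cubic parts are $O(\int U^2\phi^2)$. Finally,
\[
\int v\,PZ^0=16\pi^2\delta^2L+O(\delta^2+\delta\|\phi\|).\qedhere
\]
\end{proof}

The next bound is in the spirit of \cite{Han}. The bubbles need not be separated, and they may approach the boundary.

\begin{lemma}\label{upper}
Let $0\le w\in H^1_0(\Omega)\cap L^\infty(\Omega)$ satisfy $-\Delta w\le Cw^3+\lambda w$, with $\lambda\to0$. If $\|w-\sum_{j\in J}PU_j\|_4\to0$, then $w\le C\sum_{j\in J}U_j$.
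\end{lemma}

\begin{proof}
With $g=|w-\sum_jPU_j|$ we have $w^3\le C\sum_jU_j^3+Cg^2w$. Hence
\[
w\le C\sum_jU_j+\mathcal Tw,\qquad\mathcal T\psi=\Gamma*(q\psi),\quad q=(Cg^2+\lambda)\one_\Omega,\quad\|q\|_2\to0.
\]
By the Hardy--Littlewood--Sobolev inequality, $\mathcal T$ has norm $o(1)$ on $L^4(\R^4)$.

It also has norm $o(1)$ with respect to $[\psi]_j=\|\psi/U_j\|_{L^{12}(U_j^4dx)}$. Indeed, under stereographic projection $U_j^4dx$ becomes a multiple of the measure on the sphere $S^4$. The kernel $\Gamma(x-y)/(U_j(x)U_j(y))$ becomes a multiple of the inverse square of the chordal distance. This kernel maps $L^{12/7}(S^4)$ into $L^{12}(S^4)$, and $\|q/U_j^2\|_{L^2(U_j^4dx)}=\|q\|_2$.

Iterating, we get $w\le\sum_jw_j$, where $w_j=C\sum_{p\ge0}\mathcal T^pU_j$ and $[w_j]_j\le C$. By Lemma \ref{pot},
\[
\Gamma*w_j^3\le C\|w_j^3/U_j^2\|_4\,U_j=C[w_j]_j^3\,U_j.
\]
Thus $w\le C\sum_jU_j+\lambda\G w$. So the finite number $M=\sup(w/\sum_jU_j)$ satisfies $M\le C+C\lambda M$.
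\end{proof}

We quote the following result from \cite[Theorem 1.2]{STTZ}.

\begin{lemma}\label{holder}
Let $w=(w_1,\dots,w_m)$ be a sequence of solutions of
\[
-\Delta w_i=f_i-b\,w_i\sum_{j\ne i}w_j^2
\]
in an open set $D$, where $b>0$ is an arbitrary sequence. If $w$ and $f$ are bounded in $L^\infty(D)$, then $w$ is bounded in $C^{0,\alpha}_{\rm loc}(D)$ for every $\alpha\in(0,1)$.
\end{lemma}

Finally, we show that a very concentrated component expels the others only from a very small ball.

\begin{lemma}\label{lower}
Let $u$ be a sequence of positive solutions of \eqref{sys} with $\beta<0$, and let $i\ne j$. Assume that $u_i\le CU_i$, $\delta_i\le\delta_j^4\to0$ and $|\beta|\delta_j^2\le C$. Assume also that $u_j\ge c\delta_j$ on a subset of measure at least $c$ of a fixed compact subset of $\Omega$. Then, for each compact set $\mathcal K\subset\Omega$,
\[
\rho:=\sum_{l\ne i}u_l\ge c\delta_j\quad\text{in }\mathcal K\setminus B_{\sqrt{\delta_i}}(\xi_i).
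\]
\end{lemma}

\begin{proof}
Summing the equations gives $-\Delta\rho+|\beta|(\rho^2+u_i^2)\rho\ge0$. By Kato's inequality, $\zeta=\min\{\rho/\delta_j,1\}$ satisfies
\[
-\Delta\zeta+C\zeta\ge-C|\beta|U_i^2.
\]
Put $y=C|\beta|\,\Gamma*(U_i^2\one_\Omega)$. Then $\zeta+y$ is a nonnegative supersolution of $-\Delta+C$ in $\Omega$. The weak Harnack inequality gives $\zeta+y\ge c$ on $\mathcal K$. Since $|\beta|\le C\delta_i^{-1/2}$, Lemma \ref{pot} shows that $y\le C\delta_i^{1/2}L_i\to0$ for $|x-\xi_i|\ge\sqrt{\delta_i}$.
\end{proof}

\end{document}
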